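\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}{Conjecture}[section]
\newtheorem*{mr}{Main Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\amp}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\qu}{\mathrm{quantum}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
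\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[The correlator formula for quantum sheaf cohomology]{The Exact Range of the Correlator Formula for Quantum Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, in every genus, the quantum correlators of every locally free monadic deformation of the tangent bundle of a smooth projective toric variety $V$. Near the large radius limit they are sums over exactly $\chi(V)$ of the solutions to the quantum sheaf cohomology relations. The conjecture of McOrist and Melnikov sums over all the solutions. We show that it holds for every deformation if $V$ is nef-Fano, and that otherwise it fails for the tangent bundle and for a general deformation. In the nef-Fano case we also determine the poles and the domain of convergence of the correlators. This extends a theorem of Lu on small deformations in genus zero.
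\end{abstract}

\maketitle

\section{Introduction}

Quantum sheaf cohomology (QSC) is the mathematical counterpart of the half-twisted $(0,2)$ gauged linear sigma model \cite{Wit}. Its input is a smooth projective toric variety $V$ and a vector bundle $\mc E$ obtained by deforming the Euler sequence of $V$. In the $(2,2)$ case $\mc E=T_V$ it is the theory of Batyrev \cite{Bat} and Morrison--Plesser \cite{MoP}. Szenes and Vergne \cite{SV} evaluated the correlators of that theory for nef-Fano $V$, that is, for $-K_V$ nef, in their proof of the Toric Residue Mirror Conjecture.

For general $\mc E$ the theory was constructed by Donagi, Guffin, Katz and Sharpe \cite{DGKS}. Its \emph{quantum correlators} are generating series with one term for each curve class, the term being a cup product in the sheaf cohomology of a moduli space. McOrist and Melnikov \cite{MM} used the Coulomb branch to predict a closed form for these series. We state their prediction as it is formulated in \cite[Conjecture 1.1]{Lu}. The notation is explained in Section \ref{prelim}.

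\begin{con}\label{conj}
Let $V$ be a smooth projective toric variety and let $\mc E$ be a vector bundle given by a deformed Euler sequence. Then for all $\sigma\in\Sym^*H^1(V,\mc E^\vee)$,
\begin{equation}\label{MMformula}
\langle\sigma\rangle^{\qu}=\sum_{\{u\,|\,\tv(u)=q\}}\frac{\sigma(u)}{H(u)},\qquad
H=\prod_c Q_c\cdot\det\Big(\frac{\partial\log \tv_j}{\partial u_k}\Big).
\end{equation}
\end{con}

Lu \cite{Lu} proved (\ref{MMformula}) under three restrictions: $V$ is nef-Fano, $\mc E$ is a small deformation of $T_V$, and $q$ lies in a certain open region. In this paper we find the exact range of (\ref{MMformula}), and the formula that replaces it outside that range. The precise statement is the Main Result in Section \ref{sum}.

\smallskip
(A) For every $V$ and $\mc E$, and for $q$ near the large radius limit, exactly $\chi(V)$ solutions of $\tv(u)=q$ lie in the unit ball. For a source curve of any genus $g$, the correlator is
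\[
\langle\sigma\rangle^{\qu}_g=\sum_{\tv(u)=q,\ |u|<1}\sigma(u)H(u)^{g-1}.
\]

(B) Conjecture \ref{conj} holds for $(V,\mc E)$ if and only if $\tv$ has degree $\chi(V)$. If $V$ is nef-Fano, this is so for \emph{every} $\mc E$. If $V$ is not nef-Fano, the conjecture is \emph{false} for $T_V$ and for a general $\mc E$.

(C) If $V$ is nef-Fano, the correlators are rational functions, and (\ref{MMformula}) holds at every $q$ outside an explicit discriminant $\Delta$. At every point of $\Delta$ some correlator has a pole.
\smallskip

Parts of this picture were known or expected. In the $(2,2)$ case, the formula with $H^{g-1}$ was derived physically by Melnikov and Plesser \cite{MP}, and Ontani \cite{Ont} extended the genus zero formula of \cite{SV} to semi-positive non-abelian quotients. Gonz\'alez and Woodward \cite{GW} showed that ordinary quantum cohomology of a toric variety sees only those critical points of the mirror potential that tend to zero with $q$. Part (A) is a $(0,2)$ analogue of this for correlators. Closset, Gu, Jia and Sharpe \cite{CGJS} proposed that each term of a genus zero $(0,2)$ correlator is a generalized Jeffrey--Kirwan residue. For torus-equivariant deformations over nef-Fano varieties, Donagi, Lu and Melnikov \cite{DLM} counted the solutions for generic parameters and studied the singular locus.

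The paper is organized as follows. Section \ref{prelim} fixes notation. In Section \ref{classical} we define a residue by a smoothed form of the Szenes--Vergne cycle, and show by localization that it computes classical correlators. Section \ref{quantum} does the same for each term of a quantum correlator, in any genus. In Section \ref{number} we count the solutions to the QSC relations and compute the discriminant. Section \ref{sum} contains the Main Result, its proof, and an explicit counterexample to Conjecture \ref{conj}. The proofs do not use the results of \cite{Lu} or \cite{SV}.

\section{Preliminaries}\label{prelim}

\subsection{The basic setting}
Let $V$ be a smooth projective toric variety over $\CC$ of dimension $n\geq1$ and Picard number $r$. We denote its fan by $\Sigma$, its toric divisors by $D_i$, and the primitive generators of its rays by $v_i$. We use \cite{CLS} for standard toric facts. Put $W=H^2(V,\CC)$ and $W_\RR=H^2(V,\RR)$. Let $\amp\subset W_\RR$ be the open ample cone and $\kappa=c_1(V)$.

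Let $\mc C$ be the set of classes of the $D_i$, and let $n_c$ be the number of $D_i$ of class $c$, so that $\kappa=\sum n_cc$. For $\beta\in H_2(V,\ZZ)$ write $d_c^\beta=\langle c,\beta\rangle$. We fix a class $\gamma$ with $d_c^\gamma>0$ for all $c$, for instance the $(n-1)$-st power of an integral ample class. We also fix a basis $\beta_1,\dots,\beta_r$ of $H_2(V,\ZZ)$, write points of $W^\vee$ as $u=\sum u_k\beta_k$, and put $d\mu=du_1\wedge\dots\wedge du_r$. Elements of $\Sym^*W$ are polynomials on $W^\vee$.

An ample class lies in the cone spanned by $\{[D_i]\}_{i\in I}$ if and only if the rays outside $I$ span a cone of $\Sigma$. Hence, for $S\subset\mc C$, the cone $\Cone(S)$ either contains $\amp$ or is disjoint from it. We call $S$ \emph{stable} in the first case and \emph{unstable} in the second. Since $V$ is smooth, the minimal stable sets are $\ZZ$-bases of $\Pic V$. Every $c$ belongs to one of them, because every ray is omitted by some maximal cone.

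We group the Cox coordinates as $x=(x_c)$ with $x_c\in\CC^{n_c}$, and call $x$ stable if $\{c\,|\,x_c\ne0\}$ is stable. Then $V$ is the quotient of the set of stable points by $G=\Hom(\Pic V,\CC^*)$. A \emph{deformed Euler sequence} is an exact sequence of vector bundles
\begin{equation}\label{euler}
0\to\mc O\otimes W^\vee\xrightarrow{\ E\ }\bigoplus_{i\in\Sigma(1)}\mc O(D_i)\to\mc E\to0 .
\end{equation}
Thus the only condition on $E$ is that $E(x)$ be injective for all stable $x$. The tangent bundle is given by $E_0(x)u=(\langle c,u\rangle x_c)_c$. The polynomial $E(x)$ has no constant term, and its linear part has the form
\[
E^{\rm lin}(x)u=(A_c(u)x_c)_c,\qquad A_c(u)=\sum_ku_kA_c^k,
\]
with $n_c\times n_c$ matrices $A_c^k$. Put $Q_c=\det A_c$ and $Q^\beta=\prod_cQ_c^{d_c^\beta}$.

\subsection{The polymology and the QSC relations}
The sequence (\ref{euler}) identifies $W$ with $H^1(V,\mc E^\vee)$. By \cite{DGKS}, the polymology $\bigoplus_{p,q} H^q(V,\wedge^p\mc E^\vee)$ is the quotient of $\Sym^*W$ by the ideal generated by the products $\prod_{c\in[\mc P]}Q_c$. Here $\mc P$ runs over the primitive collections, and $[\mc P]$ is the set of classes of the rays in $\mc P$. We need only the following consequence.

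\begin{lem}\label{unstable}
For $u\neq0$ the set $S(u)=\{c\,|\,Q_c(u)=0\}$ is unstable. Moreover, $E^{\rm lin}$ defines a vector bundle, and no $Q_c$ is identically zero.
\end{lem}

\begin{proof}
The polymology is finite-dimensional, so the homogeneous generators above have no common zero $u\neq0$. Hence some $[\mc P]$ is disjoint from $S(u)$. The rays whose class is not in $S(u)$ then contain $\mc P$, so $S(u)$ is unstable. If $E^{\rm lin}(x)u=0$ with $x$ stable, then $S(u)$ is stable, so $u=0$. Finally, the $r$ forms $Q_c$ indexed by a minimal stable set have only the trivial common zero, so none of them vanishes identically.
\end{proof}

Let $\TT=\Hom(H_2(V,\ZZ),\CC^*)$, with characters $q^\beta$ and coordinates $q_j=q^{\beta_j}$. Put $\frac{dq}{q}=\bigwedge_j\frac{dq_j}{q_j}$, and define $\ell:\TT\to W_\RR$ by $\langle\ell(q),\beta\rangle=-\log|q^\beta|$.

For any tuple $P=(P_c)_{c\in\mc C}$ of polynomials on $W^\vee$, let $S_P(u)=\{c\,|\,P_c(u)=0\}$ and $U_P=\{u\,|\,S_P(u)=\emptyset\}$. Define
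\[
\tv_P:U_P\to\TT,\quad \tv_{P,j}=\prod_cP_c^{d_c^{\beta_j}},\qquad
H_P=\prod_cP_c\cdot\det\Big(\frac{\partial\log\tv_{P,j}}{\partial u_k}\Big),
\]
so that
\begin{equation}\label{pullback}
\tv_P^*\frac{dq}{q}=\frac{H_P}{\prod_cP_c}\,d\mu .
\end{equation}
The function $H_P$ does not depend on the basis $\beta_j$. It is a polynomial, since by the Cauchy--Binet formula
\begin{equation}\label{CB}
H_P=\sum_{S\subset\mc C,\ |S|=r}\det(d_c^{\beta_j})_{c\in S}\,\det\Big(\frac{\partial P_c}{\partial u_k}\Big)_{c\in S}\,\prod_{c\notin S}P_c .
\end{equation}
For $P=Q$ we drop the subscript and write $U$, $\tv$, $H$. The \emph{QSC relations} are the equations $\tv(u)=q$, and their solutions are taken in $U$.

\subsection{The classical correlators}\label{defclassical}
Let $X$ be a compact complex manifold of dimension $\nu$ with an exact sequence of holomorphic vector bundles
\begin{equation}\label{abstract}
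0\to\mc O\otimes W^\vee\xrightarrow{\ s\ }\mc F\to\mc G\to0,\qquad \rk\mc G=\nu,
\end{equation}
and an isomorphism $\det\mc G\cong\det T_X$. Consider the supercommutative algebra $\mc A=\bigoplus_{p,q}A^{0,q}(X,\wedge^p\mc G^\vee)$. Its top component is identified with the $(\nu,\nu)$-forms, the antiholomorphic factor being written first. For $\alpha\in\mc A$, let $I(\alpha)$ be $(2\pi i)^{-\nu}$ times the integral of the top component of $\alpha$.

Choose a smooth left inverse $\rho$ of $s$. Then $\theta=\db\rho$ lies in $A^{0,1}(\mc G^\vee)\otimes W^\vee$ and represents the extension class $W\to H^1(\mc G^\vee)$. The \emph{classical correlator} of $\sigma\in\Sym^*W$ is the cup product
\[
\langle\sigma\rangle_X=I(\sigma(\theta)).
\]
For (\ref{euler}), we use the isomorphism $\det\mc E\cong\det T_V$ that comes from the fact that the sequences for $E$ and $E_0$ have the same first two terms. With this normalization the correlators of $T_V$ are the intersection numbers of $V$.

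\section{An integral formula for classical correlators}\label{classical}

\subsection{The integral formula}
Let $B\subset W^\vee$ be the open unit ball of a Hermitian norm. For a tuple $P$ and positive real weights $w=(w_c)$ put
\[
\Phi_{P,w}:U_P\to W_\RR,\qquad\Phi_{P,w}(u)=-\sum_cw_c\log|P_c(u)|\,c .
\]
When all $w_c=1$ we write $\Phi_P$, and then $\Phi_P=\ell\circ\tv_P$. All our tuples have bounded degree.

\begin{lem}[Properness]\label{proper}
Let $Z\subset W^\vee$ be compact and let $(P,w)$ range over a compact set.

{\rm(a)} If $S_P(u)$ is unstable for all $P$ and all $u\in Z$, then there is $\xi_0\in\amp$ such that $\Phi_{P,w}(Z\cap U_P)$ is disjoint from $\xi_0+\amp$ for all $(P,w)$.

{\rm(b)} If $u\in Z\cap U_P$ and $\Phi_{P,w}(u)$ lies in a given bounded set, then all $|P_c(u)|$ are bounded below by a uniform positive constant.
\end{lem}

\begin{proof}
The $|P_c|$ are uniformly bounded above on $Z$. In case (a), the continuous function $\min_{S\text{ stable}}\max_{c\in S}|P_c(u)|$ is at least some $\epsilon\in(0,1)$. Thus $S'=\{c\,|\,|P_c(u)|<\epsilon\}$ is unstable. The point $\Phi_{P,w}(u)$ lies within a uniform distance $R$ of $\Cone(S')$, and this cone misses $\amp$. So it suffices to choose $\xi_0$ such that the closed ball of radius $R$ about $\xi_0$ lies in $\amp$. For (b), pair $\Phi_{P,w}(u)$ with $\gamma$.
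\end{proof}

Call $P$ \emph{admissible} if $S_P(u)$ is unstable for all $u\in\partial B$. This is an open condition, and $Q$ satisfies it by Lemma \ref{unstable}.

\begin{defn}\label{defres}
Let $P$ be admissible, and take $\xi_0$ as in Lemma \ref{proper} for $Z=\partial B$. Let $\omega$ be a smooth $r$-form with compact support in $\xi_0+\amp$ such that $\int_\TT\frac{dq}q\wedge\ell^*\omega=(2\pi i)^r$. For $f$ holomorphic on $U_P$ put
\[
\Res_P(f)=\frac1{(2\pi i)^r}\int_{B\cap U_P}f\,d\mu\wedge\Phi_{P,w}^*\omega,\qquad \Res=\Res_Q .
\]
\end{defn}

By Lemma \ref{proper}, the integrand has compact support. The integral does not depend on the choices. Indeed, two choices of $\omega$ differ by the differential of a form with compact support in the convex set $\xi_0+\amp$, and $f\,d\mu$ is closed. Any two translates of $\amp$ contain a third. Two choices of $w$ are joined by a segment, to which we apply Lemma \ref{proper} and Stokes' theorem. In particular,
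\begin{equation}\label{powers}
\Res_P=\Res\quad\text{if }P_c=Q_c^{k_c}\text{ with all }k_c\ge1 .
\end{equation}

For the rest of this section $E$ is linear. For $h\in\ZZ_{\ge0}^{\mc C}$ let
\[
\mc V=\bigoplus_c\mc V_c,\qquad\mc V_c=\CC^{h_c}\otimes\CC^{n_c},
\]
with $G$ acting on $\mc V_c$ by the character $c$. The quotient $X_h$ of the set of stable points of $\mc V$ by $G$ is a smooth projective toric variety, or is empty. Let $\mc F$ be the bundle on $X_h$ associated with $\mc V$, and let $s(u)=((1\otimes A_c(u))x_c)_c$. This gives a sequence (\ref{abstract}), with $\det\mc G\cong\det T_{X_h}$ as before. If all $h_c=1$, it is (\ref{euler}).

A tuple $m\in\prod_c\End\mc V_c$, the ``twisted masses'' of the physics literature, gives a holomorphic section $mx$ of $\mc F$. Put
\[
\langle\sigma\rangle_{h,m}=I\big(\sigma(\theta-\rho(mx))\big).
\]
This is a polynomial in $m$ whose constant term is $\langle\sigma\rangle_{X_h}$.

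\begin{thm}\label{classicalthm}
For every $h$ and every $\sigma\in\Sym^*W$,
\[
\langle\sigma\rangle_{h,m}=\Res\frac{\sigma}{\prod_c\det(1\otimes A_c+m_c)},
\]
where the fraction is expanded in powers of the entries of $m$ and $\Res$ is applied to each coefficient. In particular, $\langle\sigma\rangle_{X_h}=\Res\big(\sigma/\prod_cQ_c^{h_c}\big)$.
\end{thm}

\subsection{Preparatory results}

\begin{lem}\label{perturb}
Let $P^0$ be admissible. There is a form $\omega$ as in Definition \ref{defres} such that, for all $P$ close to $P^0$ and all polynomials $\sigma$,
\[
\Res_P\frac{\sigma}{\prod P_c}=\frac1{(2\pi i)^r}\int_{B\cap U_{P^0}}\frac{\sigma}{\prod P_c}\,d\mu\wedge\Phi_{P^0}^*\omega ,
\]
and the $|P_c|$ are uniformly bounded below on the support of the integrand.
\end{lem}

\begin{proof}
Choose one $\omega$ for a compact convex neighbourhood of $P^0$. By Lemma \ref{proper}(b) there is $\epsilon>0$ such that, for every $P'$ in this neighbourhood, $|P'_c|\ge3\epsilon$ on the support of $\Phi_{P'}^*\omega$ in $B$. Suppose that $|P_c-P_c^0|<\epsilon$ on $\bar B$. Then $|P_c|\geq\epsilon$ on that support for every $P'$ on the segment from $P^0$ to $P$. Apply Stokes' theorem along the segment, keeping the form $\sigma\,d\mu/\prod P_c$ fixed.
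\end{proof}

\begin{lem}\label{transversal}
Let $P$ be admissible, and let $\Lambda$ be the set of $u\in B$ with $S_P(u)$ stable. Suppose that at each $u\in\Lambda$ the differentials $dP_c$, $c\in S_P(u)$, are linearly independent. Then $\Lambda$ is finite, and for every polynomial $\sigma$,
\[
\Res_P\frac{\sigma}{\prod P_c}=\sum_{u\in\Lambda}\frac{\sigma(u)}{H_P(u)} .
\]
\end{lem}

\begin{proof}
For $u\in\Lambda$ the set $S=S_P(u)$ has exactly $r$ elements, so it is a basis of $\Pic V$. Hence $\Lambda$ is discrete. It is also compact, so it is finite. Let $(\beta_c)_{c\in S}$ be the dual basis. By (\ref{CB}),
\begin{equation}\label{Hlocal}
H_P(u)=\det\big(\partial_{\beta_c}P_{c'}(u)\big)_{c,c'\in S}\prod_{c\notin S}P_c(u)\neq0 .
\end{equation}
Near $u$, the function $\tv_P^*q^{\beta_c}$ is $P_c$ times a unit. So in the coordinates $q^{\beta_c}$ the map $\tv_P$ extends to a biholomorphism from a small neighbourhood $N_u$ of $u$ onto a polydisc centred at $0$.

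Fix $\xi\in\amp$, and take $\omega$ supported within distance $1$ of $t\xi$, with $t$ large. Lemma \ref{proper}(a), applied to $\bar B\setminus\bigcup N_u$, shows that only the $N_u$ contribute to $\Res_P$. The coordinates of $\xi$ in the basis $S$ are positive, so the support of $\ell^*\omega$ lies in the polydisc. By (\ref{pullback}), the contribution of $N_u$ is an average of the holomorphic function $\sigma/H_P$ over tori centred at $u$. It therefore equals $\sigma(u)/H_P(u)$.
\end{proof}

The next lemma is a version of Bott's residue formula \cite{Bott}. For sections of a bundle other than the tangent bundle, the argument goes back at least to Beasley and Witten \cite{BW}.

\begin{lem}\label{bott}
In the setting of (\ref{abstract}), let $\tau$ be a holomorphic section of $\mc F$ whose image $\bar\tau$ in $\mc G$ has only nondegenerate zeros. At a zero $p$, define $u_p\in W^\vee$ by $\tau(p)+s(u_p)=0$. Then
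\[
I\big(\sigma(\theta-\rho(\tau))\big)=\sum_{\bar\tau(p)=0}\frac{\sigma(u_p)}{\det d\bar\tau_p}.
\]
\end{lem}

\begin{proof}
Let $\iota$ be the odd derivation of $\mc A$ given by contraction with $\bar\tau$, and put $\delta=\db-\iota$. Then $\delta^2=0$ and $I\circ\delta=0$. Since $\iota\theta=-\db(\rho(\tau))$, the element $\alpha=\sigma(\theta-\rho(\tau))$ is $\delta$-closed.

Choose a metric on $\mc G$, and let $\psi$ be the section of $\mc G^\vee$ dual to $\bar\tau$. Then $I(\alpha e^{t\delta\psi})$ is independent of $t$, and $\delta\psi=\db\psi-|\bar\tau|^2$. As $t\to\infty$, only neighbourhoods of the zeros contribute.

Near a zero $p$ we may assume that $\mc G$ has an orthonormal holomorphic frame $e_j$, and we use the components $z_j$ of $\bar\tau$ as coordinates. Then $\delta\psi=\sum d\bar z_j\,e_j^*-|z|^2$. At $p$, the element $e_1^*\cdots e_\nu^*$ corresponds to $dz_1\cdots dz_\nu/\det d\bar\tau_p$. Since $\int_\CC te^{-t|z|^2}d\bar z\wedge dz=2\pi i$, the limit of the contribution of $p$ is $\alpha_0(p)/\det d\bar\tau_p$, where $\alpha_0$ is the degree zero part of $\alpha$. Finally, $\alpha_0(p)=\sigma(u_p)$.
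\end{proof}

\subsection{Proof of Theorem \ref{classicalthm}}\label{proofclassical}
If $h_c>0$, put $M_c(u)=1\otimes A_c(u)+m_c$. If $h_c=0$, introduce an auxiliary $n_c\times n_c$ matrix $m_c$ and put $M_c(u)=A_c(u)+m_c$. Let $P_c=\det M_c$. For $m=0$ this is $P^0_c=Q_c^{\max(h_c,1)}$.

The $P_c$ are homogeneous in $(u,m)$. Hence, for small $m$, Lemma \ref{unstable} shows that $S_P(u)$ is unstable whenever $|u|\ge1$.

The map $(u,m)\mapsto(M_c(u))_c$ is a submersion. By Sard's theorem, for almost all $m$ the map $u\mapsto(M_c(u))_c$ is transverse to every product of rank strata. Fix such a small $m$. Matrices of corank $k$ have codimension $k^2$, and stable sets have at least $r$ elements. So if $S=S_P(u)$ is stable, then $|S|=r$, each $M_c(u)$ with $c\in S$ has corank one, and the $dP_c$ with $c\in S$ are independent. Thus Lemma \ref{transversal} applies.

Let $\tau=mx$. A stable point $x$ is a zero of $\bar\tau$ if and only if there is $u$ with $M_c(u)x_c=0$ for all $c$ with $h_c>0$. So the zeros correspond bijectively to the points $u\in\Lambda$ such that $h_c>0$ for all $c\in S=S_P(u)$. At the zero corresponding to $u$, the vector $x_c$ spans $\ker M_c(u)$ for $c\in S$, and $x_c=0$ for $c\notin S$.

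We compute $\det d\bar\tau$ at this zero. Let $(\beta_c)_{c\in S}$ be the basis dual to $S$. The tangent space of $X_h$ is $\mc V$ modulo the vectors $x_c=E_0(x)\beta_c$, $c\in S$. The fibre of $\mc G$ is $\mc V$ modulo the vectors $s(\beta_c)$. The map $d\bar\tau$ is induced by $M(u)=\bigoplus_{h_c>0}M_c(u)$. Choose bases of the $\mc V_c$ that begin with $x_c$ for $c\in S$. Then $\det d\bar\tau$ is the determinant of the matrix obtained from $M(u)$ by replacing the zero column $M(u)x_c$, for each $c\in S$, with
\[
s(\beta_c)=\sum_{c'\in S}(1\otimes A_{c'}(\beta_c))x_{c'} .
\]
Expand multilinearly in these $r$ columns. A term survives only if it puts one new column in each block $c'\in S$. The block $c'$ with new column $(1\otimes A_{c'}(\beta_c))x_{c'}$ has determinant $\partial_{\beta_c}P_{c'}(u)$. Comparing with (\ref{Hlocal}), we get
\[
\det d\bar\tau=H_P(u)\Big/\prod_{h_c=0}P_c(u)\ne0 .
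\]
The product $\prod_{h_c=0}P_c$ vanishes at the remaining points of $\Lambda$. So Lemmas \ref{bott} and \ref{transversal} give
\[
\langle\sigma\rangle_{h,m}=\sum_{u\in\Lambda}\frac{\sigma(u)\prod_{h_c=0}P_c(u)}{H_P(u)}=\Res_P\frac{\sigma}{\prod_{h_c>0}P_c}.
\]
By Lemma \ref{perturb}, the right-hand side is holomorphic in $m$ near $0$, and its Taylor series is found by expanding the fraction and applying $\Res_{P^0}$. By (\ref{powers}), $\Res_{P^0}=\Res$. \qed

\section{The integral formula for quantum correlators}\label{quantum}

\subsection{The quantum correlators}
We return to an arbitrary $E$. Let $C$ be a smooth projective curve of genus $g$, and let $\hh\cong H^1(C,\mc O)$ be its space of antiholomorphic $1$-forms. If $g=0$, let $\beta$ be any class. If $g>0$, assume for now that
\begin{equation}\label{large}
d_c^\beta\ge2g\quad\text{for all }c .
\end{equation}

Holomorphic $G$-bundles of degree $\beta$ on $C$ are parametrized by a product $\Pic_\beta$ of $r$ Picard varieties. Its tangent bundle is trivial with fibre $\hh\otimes W^\vee$. In a flat local coordinate $t\in\hh\otimes W^\vee$, the line bundle associated with the character $c$ is a fixed smooth bundle $L_c$ of degree $d_c^\beta$ with the operator $\db_t=\db+\langle c,t\rangle$. We glue these charts by gauge transformations that equal $1$ at a base point of $C$. The kernels of $\db_t$ then form a vector bundle $\mc H_c$ on $\Pic_\beta$. Its rank $h_c$ is $\max(d_c^\beta+1,0)$ if $g=0$, and $d_c^\beta+1-g$ if $g>0$.

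The moduli space $\mc M_\beta$ is the quotient by $G$ of the set of stable points $x$ of the total space of $\bigoplus_c\mc H_c\otimes\CC^{n_c}$. It is a fibration over $\Pic_\beta$ with fibre $X_h$. Let $\mc F_\beta$ be the holomorphic bundle on $\mc M_\beta$ whose fibre at $(t,x)$ is
\begin{equation}\label{Fbeta}
\Big\{(a,y)\in(\hh\otimes W^\vee)\oplus C^\infty\big(C,\textstyle\bigoplus_c L_c^{\oplus n_c}\big)\ \Big|\ \db_ty+E(x)a=0\Big\}.
\end{equation}
The conditions $\hh=0$ for $g=0$, and $H^1(C,L_c)=0$ for $g>0$, give an exact sequence
\begin{equation}\label{ext}
0\to\mc F'\to\mc F_\beta\to\mc O\otimes\hh\otimes W^\vee\to0,
\end{equation}
where $\mc F'$ is the bundle associated with $\bigoplus\mc H_c\otimes\CC^{n_c}$.

The value of $x$ at a general point of $C$ is stable. So $s(u)=(0,E(x)u)$ is injective on fibres, and its cokernel $\mc E_\beta$ is a vector bundle. If $x$ defines a morphism $\varphi:C\to V$, the fibre of $\mc E_\beta$ is $H^0(C,\varphi^*\mc E)$. For $E=E_0$, the equation in (\ref{Fbeta}) is the linearization of $\db_tx=0$, so $\mc E_\beta=T_{\mc M_\beta}$. The outer terms of (\ref{ext}) do not depend on $E$, and this gives an isomorphism $\det\mc E_\beta\cong\det T_{\mc M_\beta}$. Hence Section \ref{defclassical} defines $\langle\sigma\rangle_{\mc M_\beta}$. It is zero if $\mc M_\beta$ is empty.

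For $g=0$ these are the spaces and bundles of \cite{DGKS}. As in \cite{DGKS,Lu}, we insert the four-Fermi term and set
\[
\langle\sigma\rangle_{0,\beta}=\Big\langle\sigma\prod_cQ_c^{\max(-d_c^\beta-1,\,0)}\Big\rangle_{\mc M_\beta}.
\]
For $g>0$ and arbitrary $\beta$ we take as our definition
\[
\langle\sigma\rangle_{g,\beta}=\langle\sigma\,Q^{k\gamma}\rangle_{\mc M_{\beta+k\gamma}},
\]
where $k\ge0$ is any integer such that $\beta+k\gamma$ satisfies (\ref{large}). This is the rule by which \cite{DGKS} compares different degrees in genus zero. Virtual intersection numbers on Quot schemes obey a rule of the same kind \cite{MO}. Theorem \ref{quantumthm} shows that the result does not depend on $k$.

The \emph{quantum correlator} of genus $g$ is the series
\[
\langle\sigma\rangle^{\qu}_g=\sum_{\beta}\langle\sigma\rangle_{g,\beta}\,q^\beta .
\]
Conjecture \ref{conj} concerns the case $g=0$.

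\subsection{The integral formula}

\begin{thm}\label{quantumthm}
For every $V$, $\mc E$, $C$ and every $\beta\in H_2(V,\ZZ)$,
\[
\langle\sigma\rangle_{g,\beta}=\Res\frac{\sigma H^g}{\prod_cQ_c^{d_c^\beta+1}} .
\]
This number vanishes unless $\beta$ lies in the Mori cone.
\end{thm}

We first reduce to linear $E$. In genus zero the independence of the nonlinear terms is due to \cite{DGKS}; we need it with our normalization and in every genus.

\begin{lem}\label{linear}
The correlators $\langle\sigma\rangle_{\mc M_\beta}$ are the same for $E$ and $E^{\rm lin}$.
\end{lem}

\begin{proof}
The family $E^\lambda(x)=\lambda^{-1}E(\lambda x)$ is polynomial in $\lambda$ and equals $E^{\rm lin}$ at $\lambda=0$. By Lemma \ref{unstable} it defines a vector bundle for every $\lambda\in\CC$, so its correlators are continuous in $\lambda$. For $\lambda\ne0$, the map $(t,x,a,y)\mapsto(t,\lambda x,a,\lambda y)$ identifies the data for $E^\lambda$ with the data for $E$. It covers an automorphism of $\mc M_\beta$ and commutes with $s$. It preserves the determinant isomorphism, because for $E=E_0$ it induces the differential of that automorphism. So the correlators are constant on $\CC^*$, and hence on $\CC$.
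\end{proof}

For $g>0$ we also need a property of Picard bundles. Let $d\geq2g$, and let $\mc H$ be the direct image on $\Pic^d(C)$ of the Poincar\'e bundle normalized at the base point. By \cite[Chapter VIII, \S2]{ACGH},
\begin{equation}\label{chern}
\ch\mc H=(d+1-g)-\Theta,\qquad\int\Theta^g=g!\,,
\end{equation}
where $\Theta$ is the theta class. Fix a basis $a_1,\dots,a_g$ of $\hh$, with flat coordinates $t_1,\dots,t_g$. Let $\nabla$ be the Chern connection of a metric on $\mc H$, and write its curvature as $F=\sum_lR_l\wedge dt_l$ with $R_l\in A^{0,1}(\End\mc H)$. In a holomorphic frame, $\nabla_l=\partial_l+\Gamma_l$ and $R_l=\db\Gamma_l$.

\begin{lem}\label{picard}
For $p\ge2$, each form $\tr(R_{l_1}\cdots R_{l_p})$ is $\db$-exact. The form $\tr R_l$ is $\db$-cohomologous to a constant $(0,1)$-form $\zeta_l$, and $\sum_l\zeta_l\wedge dt_l$ represents $2\pi i\,\Theta$.
\end{lem}

\begin{proof}
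The expression $\partial_lR_k+[\Gamma_l,R_k]$ is a global $(0,1)$-form with values in $\End\mc H$, and its $\db$ is $R_lR_k+R_kR_l$. So the classes $[R_l]\in H^1(\End\mc H)$ anticommute. (This is a special case of the Jacobi identity for Atiyah classes \cite{Kap}.) Hence the class of $\tr(R_{l_1}\cdots R_{l_p})$ is alternating in the indices. Up to a nonzero factor it is therefore a component of $\ch_p\mc H$ in $H^p(\Omega^p)=H^p(\mc O)\otimes\wedge^p\hh^\vee$. Both claims now follow from (\ref{chern}) and $\ch\mc H=[\tr e^{-F/2\pi i}]$.
\end{proof}

\subsection{Proof of Theorem \ref{quantumthm}}
By Lemma \ref{linear} we may assume that $E$ is linear. For $g=0$ the formula is Theorem \ref{classicalthm}, since $h_c-\max(-d_c^\beta-1,0)=d_c^\beta+1$. If $\beta$ is not in the Mori cone, then some ample class is negative on $\beta$. In that case $\{c\,|\,d_c^\beta\ge0\}$ is unstable and the genus zero moduli space is empty. So the residue vanishes for every polynomial numerator, in particular for $\sigma H^g$.

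Now let $g>0$. It suffices to prove the formula for $\langle\sigma\rangle_{\mc M_\beta}$ under the assumption (\ref{large}). The bundle $\mc H_c$ is the pull-back of a Picard bundle under the map $\pi_c:\Pic_\beta\to\Pic^{d_c^\beta}(C)$, which is $t\mapsto\langle c,t\rangle$ in flat coordinates.

\emph{Step 1: the extension class.} A local section $e(t)$ of $\mc H$ is a family of smooth sections on $C$ with $(\db+t)e(t)=0$. The difference $\Pi_l=\partial/\partial t_l-\nabla_l$ is linear over functions of $t$. So it is a smooth bundle map from $\mc H$ to the space of smooth sections on $C$. Differentiating the equation for $e(t)$ gives $(\db+t)\Pi_le+a_le=0$. As a function of $t$, the map $\Pi_l$ satisfies $\db\,\Pi_l=-R_l$. Therefore
\[
a_l\otimes\beta_k\ \longmapsto\ \Big(a_l\otimes\beta_k,\ \big((\pi_c^*\Pi_l\otimes A_c^k)x_c\big)_c\Big)
\]
is a smooth splitting of (\ref{ext}). The $\db$ of this section of $\mc F_\beta$ is the $\mc F'$-valued form $-((\pi_c^*R_l\otimes A_c^k)x_c)_c$.

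Choose a smooth left inverse $\rho'$ of $s$ on $\mc F'$, and put $\theta'=\db\rho'$. Extend both by zero on the image of the splitting, and call the extension of the first $\rho$. Let $\eta_{lk}$ be the holomorphic sections of $\mc E_\beta^\vee$ given by the basis dual to $a_l\otimes\beta_k$. Then
\begin{equation}\label{theta}
\theta=\db\rho=\theta'-\rho'(\mathbf mx),\qquad\mathbf m_c=-\sum_{l,k}(\pi_c^*R_l\,\eta_{lk})\otimes A_c^k .
\end{equation}
The entries of $\mathbf m$ are even and nilpotent. In particular, they commute.

\emph{Step 2: integration along the fibres.} The top component of $\sigma(\theta)$ contains all $rg$ of the $\eta_{lk}$. By (\ref{theta}), each of them comes with a $(0,1)$-form pulled back from $\Pic_\beta$. Together these have the top antiholomorphic degree on $\Pic_\beta$, so only the restriction of $\theta'$ to the fibres $X_h$ matters. The integral over a fibre is thus the polynomial $\langle\sigma\rangle_{h,m}$ evaluated at $m=\mathbf m$. The determinant isomorphism identifies the product of the $\eta_{lk}$ with the product of the corresponding forms $dt_{lk}$ on $\Pic_\beta$. Writing $\eta_{lk}=dt_{lk}$ from now on, we obtain from Theorem \ref{classicalthm}
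\begin{equation}\label{fibre}
\langle\sigma\rangle_{\mc M_\beta}=\frac1{(2\pi i)^{rg}}\int_{\Pic_\beta}\Res\frac{\sigma}{\prod_c\det(1\otimes A_c+\mathbf m_c)} .
\end{equation}

\emph{Step 3: integration over the base.} Put $N_c=\sum_{l,k}(\pi_c^*R_l\,\eta_{lk})\otimes A_c^{-1}A_c^k$. Then
\[
\det(1\otimes A_c+\mathbf m_c)^{-1}=Q_c^{-h_c}\exp\Big(\sum_{p\ge1}\frac{\tr N_c^p}{p}\Big).
\]
Each $\tr N_c^p$ is a finite combination of $\db$-closed forms on $\Pic_\beta$, with coefficients regular on $U$. By Lemma \ref{picard}, the terms with $p\ge2$ are $\db$-exact and do not contribute to (\ref{fibre}).

In the terms with $p=1$ we may replace $\pi_c^*\tr R_l$ by $\pi_c^*\zeta_l=\sum_jd_c^{\beta_j}\zeta_{lj}$. Here $\zeta_{lj}$ denotes $\zeta_l$ on the $j$-th factor of $\Pic_\beta$. Since $\tr(A_c^{-1}A_c^k)=\partial\log Q_c/\partial u_k$, the product over $c$ of the exponentials becomes
\[
\exp\Big(\sum_{l=1}^g\sum_{j,k}\frac{\partial\log\tv_j}{\partial u_k}\,\zeta_{lj}\eta_{lk}\Big).
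\]
Its top component is $(H/\prod_cQ_c)^g\prod_{l,j}\zeta_{lj}\eta_{lj}$. By (\ref{chern}) and Lemma \ref{picard}, the last product has integral $(2\pi i)^{rg}$. Thus (\ref{fibre}) equals $\Res\big(\sigma H^g/\prod_cQ_c^{h_c+g}\big)$, and $h_c+g=d_c^\beta+1$. \qed

\section{Number of solutions to the QSC relations}\label{number}

\subsection{The small solutions}
Fix $\xi_0$ as in Lemma \ref{proper} for $P=Q$, $w_c=1$ and $Z=\partial B$, and let
\[
\mc R=\ell^{-1}(\xi_0+\amp)\subset\TT .
\]
This connected Reinhardt domain is our neighbourhood of the large radius limit. For $q\in\mc R$, no solution of $\tv(u)=q$ lies on $\partial B$. We call a solution \emph{small} if $|u|<1$ and \emph{large} if $|u|>1$.

\begin{prop}\label{small}
The map $\tv:B\cap\tv^{-1}(\mc R)\to\mc R$ is proper with finite fibres, and has degree $\chi(V)$.
\end{prop}

\begin{proof}
The map is proper by Lemma \ref{proper}. Its fibres are compact analytic subsets of $W^\vee$, hence finite. By (\ref{pullback}), its degree is
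\[
\frac1{(2\pi i)^r}\int_{B\cap U}\tv^*\Big(\frac{dq}q\wedge\ell^*\omega\Big)=\Res\frac{H}{\prod Q_c}.
\]
Take $P_c=\det(A_c+m_c)$ with $m$ small and general, as in Section \ref{proofclassical} with all $h_c=1$. By Lemma \ref{perturb}, the degree is the limit of $\Res_P(H_P/\prod P_c)$ as $m\to0$. By Lemma \ref{transversal}, this residue is $|\Lambda|$. We saw that $|\Lambda|$ is the number of zeros of a transversal holomorphic section of the bundle defined by $E^{\rm lin}$. That bundle has the same Chern classes as $T_V$, so $|\Lambda|=\chi(V)$.
\end{proof}

\subsection{The large solutions}
By Proposition \ref{small}, $\tv:U\to\TT$ is dominant and $\deg\tv\ge\chi(V)$. By an \emph{arc} we mean a holomorphic germ $u:(\CC,0)\to W^\vee$ with $u(0)\neq0$ and $u(t)\in U$ for $t\ne0$. Its order is
\[
\ord(u)=\sum_c\ord_{t=0}Q_c(u(t))\;c\ \in\Cone(S(u(0))).
\]
By Lemma \ref{unstable}, the order of an arc is never ample.

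\begin{thm}\label{count}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\deg\tv=\chi(V)$;
\item[(b)] there is no large solution for any $q\in\mc R$;
\item[(c)] no arc has its order in $\amp+\RR_{\ge0}\kappa$.
\end{enumerate}
If $V$ is nef-Fano, they hold for every $E$. Otherwise they fail on a Zariski open set of maps $E$ that contains $E_0$.
\end{thm}

\begin{proof}
The large solutions form an open subset of $U$. If this set is not empty, its image under $\tv$ has interior points. So (a) and (b) are equivalent by Proposition \ref{small}.

Suppose that $\ord(u)-k\kappa\in\amp$ with $k\ge0$. Then $k>0$. Since $\amp$ is open we may take $k$ rational, and after replacing $t$ by a power of $t$ we may take it integral. The function $Q^\beta$ is homogeneous of degree $\langle\kappa,\beta\rangle$, so
\[
\ell\big(\tv(t^{-k}u(t))\big)=-\log|t|\cdot(\ord(u)-k\kappa)+O(1).
\]
Hence $t^{-k}u(t)$ is a large solution for small $t$. Thus (b) implies (c).

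Suppose that (a) fails. Choose an integral ample class $\xi$ and a general $q_0\in\TT$, and define $q(t)$ by $q(t)^\beta=q_0^\beta t^{\langle\xi,\beta\rangle}$. For small $t\ne0$, the point $q(t)$ lies in $\mc R$ and has $\deg\tv$ simple preimages. These are algebraic functions of $t$, and become meromorphic at $0$ after $t$ is replaced by a power. One of them is large, so it has the form $t^{-k}u(t)$ with $k\ge0$ and $u$ an arc. Then $\ord(u)-k\kappa$ is a positive multiple of $\xi$, and (c) fails.

If $V$ is nef-Fano, then $\amp+\RR_{\ge0}\kappa=\amp$, so (c) holds.

Now suppose that $V$ is not nef-Fano, and take $E=E_0$. Write $q^\beta=\prod_iz_i^{D_i\cdot\beta}$. Then $\tv(u)=q$ if and only if $\langle[D_i],u\rangle=z_it^{v_i}$ for all $i$, for some $t\in(\CC^*)^n$, which is unique. For a given $t$, such a $u$ exists if and only if $\sum z_it^{v_i}v_i=0$. So the solutions correspond to the critical points of the Laurent polynomial $\sum z_it^{v_i}$. Its Newton polytope $\Conv(v_i)$ contains $0$ in its interior. By Kouchnirenko's theorem \cite{Kou}, for general $z$ there are $n!\operatorname{Vol}\Conv(v_i)$ critical points, and they are simple by Sard's theorem.

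Each of the $\chi(V)$ maximal cones of $\Sigma$ contains the unimodular simplex spanned by $0$ and its generators. These simplices lie in $\Conv(v_i)$ and have disjoint interiors. Their union is convex if and only if $\kappa$ is nef. Hence $\deg\tv>\chi(V)$ for $E_0$.

Finally, consider the variety of tuples $(E,q,u^0,\dots,u^{\chi(V)})$ in which the $u^a$ are distinct simple solutions of the QSC relations of $E$. It is \'etale over the space of pairs $(E,q)$. So its image in the space of maps $E$ is Zariski open, and this image is the locus where $\deg\tv>\chi(V)$.
\end{proof}

\subsection{The discriminant in the nef-Fano case}
Call $S\subset\mc C$ \emph{balanced} if $\kappa=\sum_{c\in S}a_cc$ with all $a_c>0$. Let $S^\perp=\{\beta\,|\,d_c^\beta=0\text{ for all }c\in S\}$. For $\beta\in S(u)^\perp$, the number $Q^\beta(u)$ is defined and nonzero. Put
\begin{equation}\label{Delta}
\Delta=\bigcup_{u\ne0,\ S(u)\text{ balanced}}\big\{q\in\TT\ \big|\ q^\beta=Q^\beta(u)\text{ for all }\beta\in S(u)^\perp\big\}.
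\end{equation}
This is a $(0,2)$ form of the description of the singular locus by mixed Coulomb--Higgs branches \cite{MoP,MM}.

\begin{thm}\label{disc}
Let $V$ be nef-Fano. A point $q$ lies in $\Delta$ if and only if $q=\lim\tv(u^k)$ for some sequence in $U$ with $|u^k|\to\infty$. The set $\Delta$ is Zariski closed and disjoint from $\mc R$, and it is empty if $V$ is Fano. Over $\TT\setminus\Delta$, the map $\tv$ is proper with finite fibres and has degree $\chi(V)$.
\end{thm}

\begin{proof}
Let $Y\subset\CC\times\CC^{\mc C}\times\TT$ be the closure of the subtorus
\[
Y^\circ=\Big\{(t,y,q)\in\CC^*\times(\CC^*)^{\mc C}\times\TT\ \Big|\ \prod_cy_c^{d_c^\beta}=t^{\langle\kappa,\beta\rangle}q^\beta\text{ for all }\beta\Big\}.
\]
It is an affine toric variety of codimension $r$. Every point of $Y$ is the limit of a translate of a one-parameter subgroup of $Y^\circ$. Such a limit exists exactly when the subgroup is trivial on $q$ and has weights $a_0,a_c\ge0$ on $t,y_c$. In that case $\sum a_cc=a_0\kappa$. If $a_0=0$, pairing with $\gamma$ shows that all $a_c=0$.

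It follows that $Y\setminus Y^\circ$ consists of the points $(0,y,q)$ such that $S=\{c\,|\,y_c=0\}$ is balanced and $\prod_{c\notin S}y_c^{d_c^\beta}=q^\beta$ for $\beta\in S^\perp$. To see that all these points occur, note that the character $\beta\mapsto q^\beta\prod_{c\notin S}y_c^{-d_c^\beta}$ factors through the image of $H_2(V,\ZZ)$ in $\ZZ^S$. It extends to $\ZZ^S$. So the zero coordinates of $y$ can be replaced by nonzero ones to give a point $(1,y',q)\in Y^\circ$, whose limit is $(0,y,q)$.

Let $\mc Y\subset\CC\times W^\vee\times\TT$ be the preimage of $Y$ under $(t,u,q)\mapsto(t,(Q_c(u))_c,q)$. This is a morphism of smooth varieties, so every component of $\mc Y$ has dimension at least $r+1$. Where $t\ne0$, the set $\mc Y$ is given by $\tv(u/t)=q$. Let $\mc Y_0$ be the part where $t=0$. By construction, $\Delta$ is the set of $q$ such that $(0,u,q)\in\mc Y_0$ for some $u\ne0$. It is the image of a closed subset of $\PP(W^\vee)\times\TT$, so it is Zariski closed.

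We claim that $\dim\mc Y_0\le r$. Fix a balanced set $S$ and a class $\xi\in\amp$. By Carath\'eodory's theorem, $\xi$ is congruent modulo the span of $S$ to a nonnegative combination of a set $S'\subset\mc C$ with $|S'|\le r-\rk S$. Since $S$ is balanced, $\xi+k\kappa\in\Cone(S\cup S')$ for large $k$. This class is ample because $\kappa$ is nef, so $S\cup S'$ is stable. By Lemma \ref{unstable}, the $|S'|$ equations $Q_c=0$, $c\in S'$, cut the cone $\{u\,|\,S(u)\supset S\}$ down to the origin. So this cone has dimension at most $r-\rk S$. For each $u$ with $S(u)=S$, the possible $q$ form a coset of a subgroup of dimension $\rk S$. The claim follows.

Hence no component of $\mc Y$ lies in $\mc Y_0$, and $\mc Y_0$ lies in the closure of the part where $t\neq0$. A point $(0,u,q)$ with $u\neq0$ is therefore a limit of points $(t_k,\hat u^k,q^k)$ with $\tv(\hat u^k/t_k)=q^k$, and then $|\hat u^k/t_k|\to\infty$. Conversely, if $|u^k|\to\infty$ and $\tv(u^k)\to q$, then the points $(1/|u^k|,u^k/|u^k|,\tv(u^k))$ of $\mc Y$ accumulate at some $(0,u,q)$ with $|u|=1$. This proves the first assertion.

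By Theorem \ref{count} there are no large solutions over the open set $\mc R$, so $\Delta\cap\mc R=\emptyset$. If $\kappa$ is ample, balanced sets are stable, so $\Delta=\emptyset$ by Lemma \ref{unstable}. Over a compact subset of $\TT\setminus\Delta$ the solutions are bounded, and by Lemma \ref{proper}(b) they stay in a compact subset of $U$. So $\tv$ is proper there and has finite fibres. Its degree is $\chi(V)$ by Theorem \ref{count}.
\end{proof}

\section{Quantum correlator: summation formula}\label{sum}

\subsection{The Main Result}
At a multiple isolated solution $u$ of $\tv(u)=q$, we read the term $\sigma(u)H(u)^{g-1}$ as the local Grothendieck residue of
\begin{equation}\label{groth}
\frac{\sigma H^g}{\prod_cQ_c}\,\frac{\prod_j\tv_j}{\prod_j(\tv_j-q_j)}\,d\mu .
\end{equation}
At a simple solution this residue equals $\sigma(u)H(u)^{g-1}$. For general $q$ all solutions are simple.

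\begin{mr}
Let $V$ be any smooth projective toric variety, and let $\mc E$ be any vector bundle defined by a deformed Euler sequence (\ref{euler}).

{\rm(A)} For every $g\ge0$, $\sigma\in\Sym^*W$ and $q\in\mc R$, the quantum correlator converges absolutely and
\begin{equation}\label{main}
\langle\sigma\rangle^{\qu}_g=\sum_{\tv(u)=q,\ |u|<1}\sigma(u)H(u)^{g-1}.
\end{equation}
The sum is over exactly $\chi(V)$ solutions, counted with multiplicity.

{\rm(B)} The following are equivalent:
\begin{enumerate}
\item[(i)] Conjecture \ref{conj} holds for $(V,\mc E)$: for each $\sigma$, formula (\ref{MMformula}) holds on some nonempty open set on which the series converges absolutely;
\item[(ii)] all genus zero quantum correlators are rational functions of $q$;
\item[(iii)] $\deg\tv=\chi(V)$;
\item[(iv)] no arc has its order in $\amp+\RR_{\ge0}\kappa$.
\end{enumerate}
If $V$ is nef-Fano, they hold for every $\mc E$. If $V$ is not nef-Fano, they fail for $T_V$ and for all $E$ in a dense Zariski open set.

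{\rm(C)} Let $V$ be nef-Fano, and let $\Delta$ be given by (\ref{Delta}). Every $\langle\sigma\rangle_g^{\qu}$ is a rational function which is regular on $\TT\setminus\Delta$, and
\begin{equation}\label{full}
\langle\sigma\rangle^{\qu}_g=\sum_{\tv(u)=q}\sigma(u)H(u)^{g-1}\qquad\text{for all }q\notin\Delta .
\end{equation}
At each point of $\Delta$, some genus zero correlator is not regular. The largest open set on which all the series converge absolutely is $\ell^{-1}(\Omega)$, where $\Omega$ is the component of $W_\RR\setminus\ell(\Delta)$ that contains $\xi_0+\amp$.
\end{mr}

\noindent\textbf{Remarks.}
(a) The Main Result of \cite{Lu} is the case of (\ref{full}) in which $g=0$, $E$ is close to $E_0$, and $q$ lies in a certain open region.

(b) The correlators do not depend on the complex structure of $C$, and $\langle\sigma\rangle_g^{\qu}=\langle\sigma H^g\rangle_0^{\qu}$. By (\ref{main}) they are always algebraic functions of $q$.

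(c) If $V$ is Fano, then $\Delta=\emptyset$, and (\ref{full}) holds for every bundle $\mc E$ and every $q\in\TT$.

\subsection{The proof of the Main Result}
We use the following standard fact \cite[Chapter 5, \S1]{GH}. Under a proper holomorphic map with finite fibres between complex manifolds of the same dimension, the trace of a holomorphic top form is holomorphic, and its value at any point is given by the sum of the local Grothendieck residues over the fibre.

(A) Let $T(q)$ be the right-hand side of (\ref{main}). By (\ref{pullback}), the form $T\frac{dq}q$ is the trace of $\sigma H^g\,d\mu/\prod Q_c$ under the map of Proposition \ref{small}. So $T$ is holomorphic on $\mc R$. As $\mc R$ is a connected Reinhardt domain, $T$ has a Laurent expansion that converges absolutely on $\mc R$. The coefficient of $q^\beta$ is
\[
\frac1{(2\pi i)^r}\int_{\mc R}T\,q^{-\beta}\frac{dq}q\wedge\ell^*\omega
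=\frac1{(2\pi i)^r}\int_{B\cap U}\frac{\sigma H^g}{Q^\beta\prod_cQ_c}\,d\mu\wedge\Phi_Q^*\omega .
\]
By Theorem \ref{quantumthm}, this is $\langle\sigma\rangle_{g,\beta}$. The number of solutions is given by Proposition \ref{small}.

(B) Theorem \ref{count} gives the equivalence of (iii) and (iv), and the last two assertions. It also shows that (iii) excludes large solutions, so (iii) implies (i) by part (A).

The right-hand side of (\ref{MMformula}) is the trace of $\sigma/H$ in the finite field extension $\CC(W^\vee)/\CC(\TT)$, so it is rational. The interior of the set of absolute convergence of a Laurent series is connected. Hence (i) implies (ii).

Assume (ii). For a polynomial $\sigma$, consider
\[
p_\sigma(z;q)=\prod_{\tv(u)=q,\ |u|<1}(z-\sigma(u)),\qquad q\in\mc R,
\]
with the solutions repeated according to multiplicity. By (A), the power sums of its roots are the correlators $\langle\sigma^kH\rangle_0^{\qu}$. By Newton's identities, the coefficients of $p_\sigma$ are polynomials in these correlators, so they are rational in $q$. The identity
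\begin{equation}\label{integral}
p_\sigma(\sigma(u);\tv(u))=0
\end{equation}
holds on the open set of small solutions, and so it holds in $\CC(W^\vee)$. A general linear form $\sigma$ is a primitive element of $\CC(W^\vee)/\CC(\TT)$. Since $p_\sigma$ has degree $\chi(V)$, we get $\deg\tv\le\chi(V)$, which gives (iii).

(C) The right-hand side of (\ref{full}) is a field trace, hence rational. By Theorem \ref{disc} it is holomorphic, hence regular, on $\TT\setminus\Delta$. It equals the correlator on $\mc R$, by (A) and Theorem \ref{count}.

Suppose that all genus zero correlators are regular at $q$. Then the coefficients of the monic polynomials $p_{u_1},\dots,p_{u_r}$ are bounded near $q$. By (\ref{integral}), $u$ is bounded when $\tv(u)$ is near $q$. So $q\notin\Delta$ by Theorem \ref{disc}.

The correlators are holomorphic on the connected Reinhardt domain $\ell^{-1}(\Omega)\supset\mc R$, so their Laurent series converge absolutely there. Conversely, the interior of the common set of absolute convergence is $\ell^{-1}(\Omega')$ for a convex open set $\Omega'\supset\xi_0+\amp$. All correlators are regular on $\ell^{-1}(\Omega')$, so this set misses $\Delta$. Hence $\Omega'\subset\Omega$. \qed

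\subsection{An example}
Let $V$ be the Hirzebruch surface $\mathbb F_3$. The toric divisors have classes $f,f,e,b$, where $f$ is the fibre, $e$ is the negative section and $b=e+3f$. The ample cone is the interior of $\Cone(f,b)$, and $\kappa=2b-f$ is not nef. We use the basis $\beta_1,\beta_2$ dual to $f,b$.

Take $\mc E=T_V$ and $\sigma=f^2$. For degree reasons only the classes $\beta=2k\beta_1+k\beta_2$ contribute in genus zero. The term $k=0$ is $\int_Vf^2=0$. For $k\ge1$ we have $\mc M_\beta=\PP^{4k+1}\times\PP^k$, and the four-Fermi term is $(b-3f)^{5k-1}$. Thus
\[
\langle f^2\rangle_0^{\qu}=\sum_{k\ge1}\binom{5k-1}{k}(-3)^{4k-1}(q_1^2q_2)^k=-108\,q_1^2q_2-\cdots .
\]

The QSC relations are $f^2=q_1e^3$ and $be=q_2$, and $H=f(5b-e)$. Eliminating $b$ and $f$ leaves the quintic $p(e)=(q_2-e^2)^2-9q_1e^5=0$. At a root, $ep'(e)=-(q_2-e^2)(5q_2-e^2)$, and so
\[
\frac{f^2}{H}=\frac{q_2-e^2}{3(5q_2-e^2)}=-\frac{3q_1e^4}{p'(e)} .
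\]
By Lagrange interpolation, the sum over all five roots is the constant $1/3$. Hence (\ref{MMformula}) fails. The large root is $e\approx1/(9q_1)$, and it contributes $\frac13+108\,q_1^2q_2+\cdots$. The four small roots contribute $-108\,q_1^2q_2-\cdots$, in agreement with (\ref{main}).

On the same surface, the linear map $E$ with $A_f(u)=f(u)\,\mathrm{Id}$ and $A_e(u)=A_b(u)=b(u)$ defines a vector bundle, because $\{f\}$ and $\{e,b\}$ are unstable. Its map $\tv=(f^2b^{-3},b^2)$ has degree $4=\chi(V)$, so Conjecture \ref{conj} holds for this bundle. Thus, outside the nef-Fano case, the validity of the conjecture depends on $\mc E$ as well as on $V$.

\end{document}
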